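\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IPP}{\textsc{Isometric Path Partition}\xspace}
\newcommand{\UBP}{\textsc{Unary Bin Packing}\xspace}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{Hardness of Isometric Path Partition\\ for Pathwidth: A Short Proof}
\author{Claude}
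\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\IPP asks whether the vertex set of a graph can be split into a given number of shortest paths. Chakraborty, Defrain, Foucaud, Mari and Tale [WG 2026] proved that this problem is \Wone-hard for pathwidth, and therefore for treewidth, by an intricate reduction from \textsc{Multicolored Clique}. We give a short proof of their theorem. It turns an instance of \UBP with $k$ bins into a graph of pathwidth at most $2k+4$, made of layers of $k$ parallel paths and of one hub. The hub forces all solution paths in the layers to have the same length, and the positions at which these paths end then record the loads of the bins. We also derive the hardness of \UBP from that of \textsc{Clique} in under a page, so that no other result is needed.

\vskip5pt\noindent\textbf{Keywords:} \IPP, parameterized complexity, pathwidth, treewidth, bin packing.
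\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives an elementary explanation of why partitioning a graph into shortest paths remains hard when the graph has small pathwidth.

\paragraph{Distances and treewidth.}
Many graph problems are fixed-parameter tractable (\textsf{FPT}) for treewidth, because a small separator lets only a bounded amount of information through. Problems defined by distances often escape this principle: a path that crosses the separator also carries its length, and this number is not bounded in terms of the width. Our proof uses such numbers as counters. We refer to~\cite{book} for background on parameterized complexity.

\paragraph{\IPP.}
A path is \emph{isometric} if no shorter path joins its two ends. We consider the following problem.

\defproblem{\IPP}{A graph $G$ and an integer $q$.}{Can $V(G)$ be partitioned into at most $q$ isometric paths of $G$?}

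\noindent
Subpaths of isometric paths are isometric, so for $q\le |V(G)|$ it makes no difference to ask for exactly $q$ paths. The complexity of the problem for treewidth was raised in~\cite{DFPT,FFMPR} and settled by Chakraborty, Defrain, Foucaud, Mari and Tale~\cite{IPP}.

\paragraph{Our results.}
We give a new proof of the main hardness result of~\cite{IPP}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
\IPP is \Wone-hard with respect to the pathwidth of the input graph, and thus also with respect to its treewidth.
\end{restatable}

The proof in~\cite{IPP} is the only earlier one that we know. It selects vertices with grid-like gadgets and edges with gadgets made of four long cables. It tunes the distances with six kinds of pendant structures, and it normalizes an optimal solution through about a dozen claims and several exchange arguments. Our construction has two parts, a layered graph and a hub. The hub is analyzed by counting edges, and the layered graph by one induction in which every step is forced. No solution has to be normalized.

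\paragraph{Related works.}
Besides Theorem~\ref{thm:main}, the paper~\cite{IPP} gives an $n^{O(\tw)}$-time algorithm for $n$-vertex graphs of treewidth $\tw$, as well as an \textsf{FPT} algorithm and a lower bound for treewidth and diameter combined. We do not revisit those results.

Several of our ingredients have precedents. Manuel~\cite{Manuel} proved that \IPP is \textsf{NP}-complete by adding a universal vertex with two leaves, which restricts the other solution paths to three vertices. Our hub is a subdivided version of his gadget. Attaching two leaves to a vertex, so that it shortens distances but is useless to other paths, is also the role of the \emph{cherries} of~\cite{IPP}. The hardness of \UBP is due to Jansen, Kratsch, Marx and Schlotter~\cite{JKMS}. The idea of letting $k$ long paths of equal length stand for $k$ bins appears in the work of Dreier et al.~\cite{Dreier} on packing edge-disjoint paths. In our setting such paths need not be isometric, so we cut each of them into short pieces and let the positions of the cuts carry the load. Finally, Chakraborty et al.~\cite{IPC} recently reduced \UBP to the covering version of the problem, where paths may overlap. They encode sizes by numbers of leaves in a graph of diameter~$7$, a regime in which the partition problem is \textsf{FPT} for treewidth.

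\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and introduces the hub. Section~\ref{sec:hardness} proves Theorem~\ref{thm:main} and ends with a proof of the hardness of the source problem. Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and $[m]=\{1,\dots,m\}$. The \emph{length} of a path counts its edges and its \emph{order} counts its vertices. We write $d_G$ for the distance in $G$. As in~\cite{IPP}, a partition of $V(G)$ into isometric paths is called an \emph{IP-partition}.

A \emph{path-decomposition} of $G$ is a sequence of vertex sets, the \emph{bags}, such that every edge lies in some bag and the bags containing any given vertex form a nonempty interval. The \emph{pathwidth} $\pw(G)$ is the least $w$ for which there is such a sequence with bags of size at most $w+1$. It is an upper bound on the treewidth.

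Given a graph $F$ and an integer $r\ge1$, we define a graph $\mathrm{Hub}_r(F)$ in two steps.
\begin{itemize}
\item Add to $F$ a vertex $z$, the \emph{hub}, and join it to each vertex of $F$ by a new path of length $r$, called a \emph{spoke}. Let $Z$ consist of $z$ and the internal vertices of the spokes.
\item Attach two new leaves to every vertex of $Z$.
\end{itemize}
This operation has the sole effect of bounding the order of the solution paths.

\begin{lemma}[Hub lemma]\label{lem:hub}
The graph $H=\mathrm{Hub}_r(F)$ has an IP-partition into at most $p+|Z|$ paths if and only if $F$ has an IP-partition into at most $p$ paths, each of order at most $2r+1$.
\end{lemma}

\begin{proof}
A path between two vertices of $F$ that leaves $F$ contains two whole spokes. Hence $d_H(u,v)=\min\{d_F(u,v),2r\}$ for all $u,v\in V(F)$. It follows that a path of $F$ is isometric in $H$ exactly when it is isometric in $F$ and has order at most $2r+1$.

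Given a suitable partition of $F$, we extend it to $H$ by adding, for each vertex of $Z$, the isometric path formed by this vertex and its two leaves.

Conversely, take an IP-partition of $H$ into at most $p+|Z|$ paths, and delete from these paths all vertices outside $F$. This removes $3|Z|$ vertices. It removes at most $2|Z|$ edges, since each removed edge has an end in $Z$. In a disjoint union of paths, the number of paths is the number of vertices minus the number of edges. So at most $p$ paths remain. They partition $V(F)$, and they are isometric in $H$, being subpaths of isometric paths.
\end{proof}

\section{Hardness with Respect to Pathwidth}\label{sec:hardness}

We reduce from the following problem.

\defproblem{\UBP}{Positive integers $a_1,\dots,a_n,k,B$, written in unary, with $a_1+\dots+a_n=kB$.}{Can the items $1,\dots,n$ be put into $k$ bins so that every bin has load $B$?}

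\noindent
Here $a_j$ is the \emph{size} of item $j$, and the \emph{load} of a bin is the total size of its items.

\begin{proposition}[\cite{JKMS}]\label{prop:ubp}
\UBP is \Wone-hard with respect to $k$.
\end{proposition}

In~\cite{JKMS} the loads only have to be at most $B$, and padding with items of size~$1$ gives the form above. A direct proof is included in Section~\ref{sec:ubp}.

\subsection{Overview of the Reduction}

Picture $k$ parallel tracks that must be cut, from left to right, into pieces of exactly $L$ vertices. Each track has about $L$ vertices in each of $n$ layers. If it has exactly $L$ vertices in some layer, then the part left over at the end of that layer is as long as it was one layer earlier. If it has $L+a_j$ vertices, then the leftover grows by $a_j$. So the leftovers behave like the loads of $k$ bins. In layer $j$ we lengthen a single track by $a_j$, and between layers we let the tracks be permuted freely, so that any bin can receive item $j$. A final layer checks that all loads equal $B$.

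\subsection{Reduction}

Fix an instance of \UBP and set
\[
r=kB+2,\qquad L=2r+1=2kB+5 .
\]

\subsubsection{Encoding Items}

We build a graph $F$ with \emph{layers} $0,1,\dots,n+1$; see Figure~\ref{fig:layers}. Each layer consists of $k$ disjoint paths, called \emph{segments}, each read from a \emph{first} to a \emph{last} vertex.
\begin{itemize}
\item In layer $0$, all segments have order $2$.
\item In layer $j\in[n]$, one segment, called \emph{heavy}, has order $L+a_j$. The others have order $L$.
\item In layer $n+1$, all segments have order $L-2-B$.
\end{itemize}
For $0\le j\le n$, we join every last vertex of layer $j$ to every first vertex of layer $j+1$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[y=0.85cm,font=\small,dot/.style={circle,fill,inner sep=1.3pt}]
\draw[line width=5pt,green!40] (3.4,2)--(4.2,2)--(5.2,1)--(7.1,1);
\foreach \i in {0,1,2}{
  \foreach \h in {0,1,2}{
    \foreach \s/\t in {0.5/1.5,4.2/5.2,7.9/8.9,9.7/10.7}{\draw[gray] (\s,\i)--(\t,\h);}
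  }
}
\foreach \i in {0,1,2}{
  \foreach \s/\t in {0/0.5,1.5/4.2,5.2/7.9,10.7/12.9}{
    \draw[thick] (\s,\i) node[dot]{} -- (\t,\i) node[dot]{};
  }
  \node[above] at (0.25,\i) {$2$};
  \node[above] at (11.8,\i) {$L-2-B$};
  \node at (9.3,\i) {$\cdots$};
}
\foreach \s in {2.85,6.55}{\foreach \i in {0,1}{\node[above] at (\s,\i) {$L$};}}
\node[above] at (2.85,2) {$L+a_1$};
\node[above] at (6.55,2) {$L+a_2$};
\node at (0.25,-0.6) {layer $0$};
\node at (2.85,-0.6) {layer $1$};
\node at (6.55,-0.6) {layer $2$};
\node at (11.8,-0.6) {layer $n+1$};
\end{tikzpicture}
\caption{The graph $F$ for $k=3$, with each segment labeled by its order. The green path has order $L$ and uses the last $2+a_1$ vertices of the heavy segment of layer~$1$.}
\label{fig:layers}
\end{figure}

\subsubsection{Solution Size}

Let $p=k(n+1)$. Summing over the layers gives
\begin{equation}\label{eq:count}
|V(F)|=2k+(nkL+kB)+k(L-2-B)=pL .
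\end{equation}
The reduction outputs $H=\mathrm{Hub}_r(F)$ and $q=p+|Z|$. The graph $H$ has $O(pL^2)$ vertices, and it is built in polynomial time because the input is unary.

\subsection{Properties of Partitions into Paths of Order \texorpdfstring{$L$}{L}}

Let $0\le j\le n$, and suppose that the segments of layer $j$ are numbered from $1$ to $k$. Let $w=(w_1,\dots,w_k)$ be nonnegative integers with sum at most $kB$, such that segment $i$ has order at least $2+w_i$. The \emph{tail} $T_i$ is the path formed by the last $2+w_i$ vertices of segment $i$. We write $F_j(w)$ for the subgraph of $F$ induced by the $k$ tails and the layers $j+1,\dots,n+1$.

\begin{claim}\label{claim:forced}
In any partition of $F_j(w)$ into paths of order $L$, each tail $T_i$ lies in a path that consists of $T_i$ and the first $L-2-w_i$ vertices of a segment of layer $j+1$. Different tails use different segments.
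\end{claim}

\begin{proof}
The first vertex of $T_i$ is a leaf of $F_j(w)$, and $T_i$ has fewer than $L$ vertices. So the path $P_i$ containing this leaf starts there, runs through all of $T_i$, and moves on to the first vertex $x$ of a segment of layer $j+1$. If it next entered another tail $T_h$, then it would equal $P_h$ and consist of $T_i$, $x$ and $T_h$ only. Its order would be $w_i+w_h+5\le kB+5<L$, which is impossible. Hence $P_i$ follows the segment of $x$. It ends in that segment, because the segment has order at least $L$ if $j<n$ and ends in a leaf if $j=n$. Thus $P_1,\dots,P_k$ are distinct, hence disjoint, and they enter different segments.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove the two directions of the reduction and then bound the pathwidth.

\begin{lemma}\label{lem:backward}
If $(H,q)$ is a \yes-instance of \IPP, then the items can be put into $k$ bins of load $B$.
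\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hub}, $F$ has a partition $\mathcal P$ into at most $p$ paths of order at most $L$. By~\eqref{eq:count}, all of them have order exactly $L$. We show by induction on $j=0,\dots,n$ that the items $1,\dots,j$ can be put into bins with loads $w=(w_1,\dots,w_k)$, and the segments of layer $j$ can be numbered, so that some subfamily of $\mathcal P$ partitions $F_j(w)$.

For $j=0$ all loads are zero and $F_0(w)=F$. Suppose that the statement holds for some $j<n$. Remove from the subfamily the $k$ paths described in Claim~\ref{claim:forced}, and give number $i$ to the segment of layer $j+1$ used by $T_i$. This segment loses its first $L-2-w_i$ vertices. It therefore keeps its last $2+w_i+a_{j+1}$ vertices if it is heavy, and its last $2+w_i$ vertices otherwise. Putting item $j+1$ into the bin whose segment is heavy proves the statement for $j+1$.

Now apply Claim~\ref{claim:forced} with $j=n$. The segments of layer $n+1$ have order $L-2-B$, so $L-2-w_i\le L-2-B$, that is, $w_i\ge B$ for every $i$. As the loads sum to $kB$, they all equal $B$.
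\end{proof}

\begin{lemma}\label{lem:forward}
If the items can be put into $k$ bins of load $B$, then $(H,q)$ is a \yes-instance of \IPP.
\end{lemma}

\begin{proof}
Number the segments of each layer from $1$ to $k$ so that, for $j\in[n]$, the heavy segment of layer $j$ gets the number of the bin containing item $j$. The segments numbered $i$ form a path $R_i$ of order $2+(nL+B)+(L-2-B)=(n+1)L$. Cut $R_i$ into consecutive pieces $P_0,\dots,P_n$ of order $L$. Doing so for all $i$ partitions $F$ into $p$ paths. By Lemma~\ref{lem:hub}, it suffices to show that these are isometric in $F$.

For $0\le j\le n$, the number of vertices of $R_i$ in layers $0,\dots,j$ is at least $jL+2$ and at most $jL+2+B<(j+1)L$. Hence $P_j$ starts at a vertex $u$ of layer $j$ and ends at a vertex $v$ of layer $j+1$. Let $Q$ be any path from $u$ to $v$ in $F$.
\begin{itemize}
\item If $Q$ visits layer $j-1$, then $j\in[n]$, and $Q$ must cross a whole segment of layer $j$ to reach $v$. If $Q$ visits layer $j+2$, then $j+1\in[n]$, and $Q$ must cross a whole segment of layer $j+1$ to get there. These segments have order at least $L$.
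\item Otherwise $Q$ stays in layers $j$ and $j+1$. It then leaves the segment of $u$ through its last vertex and enters the segment of $v$ through its first vertex, so it contains all vertices of $P_j$.
\end{itemize}
In both cases $Q$ has order at least $L$, so $P_j$ is isometric.
\end{proof}

\begin{lemma}\label{lem:pw}
The pathwidth of $H$ is at most $2k+4$.
\end{lemma}

\begin{proof}
We first decompose $F$, one layer after another. Within a layer, keep the $2k$ ends of its segments in every bag and sweep along each segment, one edge at a time. Between layers $j$ and $j+1$, insert the bag formed by the last vertices of layer $j$ and the first vertices of layer $j+1$. All these bags have size at most $2k+2$.

Each component of $H-V(F)-z$ is a single vertex or a path with pendant leaves, so it has a path-decomposition with bags of size at most $2$. It also has at most one neighbor in $F$. Choose a bag $X$ of the decomposition of $F$ that contains this neighbor (any bag if there is none), and insert right after $X$ the bags of the component, each enlarged by $X$. Finally, add $z$ to every bag. We obtain a path-decomposition of $H$ with bags of size at most $2k+5$.
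\end{proof}

Lemmas~\ref{lem:backward}, \ref{lem:forward} and~\ref{lem:pw} show that the construction is a parameterized reduction. Together with Proposition~\ref{prop:ubp}, this proves the theorem.

\mainthm*

\subsection{A Note about Unary Bin Packing}\label{sec:ubp}

Readers who accept Proposition~\ref{prop:ubp} can skip this note. We include it to show that the proof stays short when it starts from \textsc{Clique}. It follows the plan of~\cite{JKMS}: first pack vectors of constant dimension, and then read each vector as one integer.

Let $\mu(x)=(x,x^2)$. We use two standard facts.
\begin{itemize}
\item[(i)] If $\mu(x_1)+\dots+\mu(x_m)=m\,\mu(y)$, then every $x_s$ equals $y$, because $\sum_s(x_s-y)^2=0$.
\item[(ii)] The sum $\mu(u)+\mu(v)$ determines $\{u,v\}$, because it determines $u+v$ and $uv$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:ubp}]
We reduce from \textsc{Clique}, which is \Wone-hard for the clique size~\cite{book}. Suppose that we seek a clique of size $c$ in a graph $G$ on $[N]$, where $2\le c\le N$. Let $K=\binom c2$. Number the two-element subsets of $[c]$ by the \emph{labels} $t\in[K]$, and write $t\ni i$ if subset number $t$ contains $i$. We create the following items and bins. Sizes and target loads are vectors with seven nonnegative entries, written in three blocks.
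\[
\begin{array}{l|ccc}
\text{vertex item } y\in[N] & (1,0,0) & (c-1)\bigl(\mu(N)-\mu(y)\bigr) & (0,0)\\[2pt]
\text{edge item } uv\in E(G) & (0,1,0) & \mu(u)+\mu(v) & (0,0)\\[2pt]
\text{token } (v,t)\in[N]\times[K] & (0,0,1) & \mu(v) & \mu(t)\\[2pt]
\hline
\rule{0pt}{13pt}\text{vertex bin } i\in[c] & (1,0,c-1) & (c-1)\,\mu(N) & \sum_{t\ni i}\mu(t)\\[2pt]
\text{edge bin } t\in[K] & (0,1,N-2) & \sum_{v\in[N]}\mu(v) & (N-2)\,\mu(t)
\end{array}
\]
One \emph{spare bin} has as its target the sum of all items minus the sum of the other targets. We claim that all targets can be met exactly if and only if $G$ has a clique of size $c$.

Given a clique $v_1,\dots,v_c$, fill vertex bin $i$ with the vertex item $v_i$ and the tokens $(v_i,t)$ for $t\ni i$. If $t$ is the label of $\{i,j\}$, fill edge bin $t$ with the edge item $v_iv_j$ and the tokens $(v,t)$ for $v\notin\{v_i,v_j\}$. Put all other items into the spare bin. Every target is met.

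Conversely, suppose that every target is met. The first block fixes the number of items of each kind in each bin. Edge bin $t$ holds one edge item $uv$ and $N-2$ tokens, which all have label $t$ by~(i) applied to the third block. By~(ii) applied to the second block, the two tokens with label $t$ that it misses are $(u,t)$ and $(v,t)$. In total the edge bins miss $2K=c(c-1)$ tokens, which is exactly the number of tokens in the vertex bins. So all missed tokens lie in vertex bins. A vertex bin holds one vertex item $y$ and $c-1$ tokens, and by~(i) applied to the second block, all these tokens have vertex $y$. Hence the $\binom c2$ distinct edges in the edge bins have all their ends among the $c$ vertices in the vertex bins. These vertices form a clique.

It remains to pass to integers. If the spare target has a negative entry, then $G$ has no clique of size $c$ and we output a fixed \textsc{No}-instance. Otherwise, choose $M=N^{O(1)}$ larger than every entry of the sum of all items, and read every item and every target as a seven-digit number in base $M$. No carry can occur, so the answer is unchanged. We now have positive sizes of total $W=N^{O(1)}$ and $k=c+K+1$ targets $b_1,\dots,b_k$ with sum $W$. Set $B=2W+1$, and add $k$ items of sizes $B-b_1,\dots,B-b_k$. Each of them exceeds $B/2$, so a packing with all loads equal to $B$ has exactly one of them per bin. Such packings thus correspond to ways of meeting the targets $b_1,\dots,b_k$. All numbers are polynomial in $N$, and $k$ depends only on $c$.
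\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the hardness of \IPP for pathwidth already follows from the arithmetic of cutting a graph into paths of equal order. The only use of the metric in the converse direction of the reduction is to bound that order.

The pathwidth in our reduction is linear in the number of bins, which gives a quantitative bound at no cost. Unless the Exponential Time Hypothesis fails, \UBP cannot be solved in time $f(k)\,|I|^{o(k/\log k)}$ on instances $I$, for any computable function $f$~\cite{JKMS}. Under the same hypothesis, \IPP therefore cannot be solved in time $f(\pw)\,|V(G)|^{o(\pw/\log\pw)}$. Bringmann, D\"urr and W\k{e}grzycki~\cite{BDW} have recently removed the logarithmic loss for bin packing, and their bound can be used as the starting point instead.

Our graphs are not planar and need many solution paths. The reduction thus does not answer the two questions of~\cite{IPP} on the complexity of \IPP for the number of paths, and for treewidth on planar graphs.

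\begin{thebibliography}{99}

\bibitem{BDW}
K.~Bringmann, A.~D\"urr, and K.~W\k{e}grzycki.
Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling.
arXiv:2603.12999, 2026.

\bibitem{IPP}
D.~Chakraborty, O.~Defrain, F.~Foucaud, M.~Mari, and P.~Tale.
Parameterized complexity of isometric path partition: treewidth and diameter.
In \emph{WG 2026}, doi:10.4230/LIPIcs.WG.2026.11. Full version: arXiv:2508.05448, 2025.

\bibitem{IPC}
D.~Chakraborty, O.~Defrain, F.~Foucaud, M.~Mari, and P.~Tale.
Parameterized complexity of isometric path cover: treewidth and diameter.
arXiv:2610.22010, 2026.

\bibitem{book}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Dreier}
J.~Dreier, J.~Fuchs, T.~A. Hartmann, P.~Kuinke, P.~Rossmanith, B.~Tauer, and H.-L. Wang.
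The complexity of packing edge-disjoint paths.
arXiv:1910.00440, 2019.

\bibitem{DFPT}
M.~Dumas, F.~Foucaud, A.~Perez, and I.~Todinca.
On graphs coverable by $k$ shortest paths.
\emph{SIAM Journal on Discrete Mathematics}, 2024. arXiv:2206.15088.

\bibitem{FFMPR}
H.~Fernau, F.~Foucaud, K.~Mann, U.~Padariya, and Rajath Rao K.~N.
Parameterizing path partitions.
In \emph{CIAC 2023}. Full version: arXiv:2212.11653.

\bibitem{JKMS}
K.~Jansen, S.~Kratsch, D.~Marx, and I.~Schlotter.
Bin packing with fixed number of bins revisited.
\emph{Journal of Computer and System Sciences}, 79(1):39--49, 2013.

\bibitem{Manuel}
P.~Manuel.
On the isometric path partition problem.
arXiv:1808.09097, 2018.

\end{thebibliography}

\end{document}
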